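\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\inst}{\textup{inst}}
\newcommand{\pert}{\textup{pert}}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\PLog}{PLog}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The hidden symmetry of the M5-brane index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Goals \& results}

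\subsection{The instanton formula}

\subsubsection{}
The superconformal index of the six-dimensional $(2,0)$ theory on $N$ M5-branes is a series in five letters $p_1,p_2,p_3,x,y$, subject to one relation
$$
xy=p_1p_2p_3\,.
$$
The $p_i$ rotate the three complex directions along the branes, while $x$ and $y$ rotate two transverse directions. The index must be invariant under the group $S_3\times\Z_2$ which permutes the $p_i$ and exchanges $x$ with $y$.

Bullimore and Mouland \cite{BM0,BM} have proposed an explicit formula for this index, for all $N$. Of the twelve elements of $S_3\times\Z_2$, only two are visible in their formula. Our goal is to prove that all twelve are there, and to deduce the decomposition into superconformal multiplets conjectured in \cite{BM}.

\subsubsection{}
We abbreviate
$$
Q=p_3\,,\qquad \kappa=p_1p_2\,,\qquad M=(1-p_1)(1-p_2)\,,\qquad f_0=\frac{x-\kappa}{M}\,,
$$
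so that $y=\kappa Q/x$. The plethystic exponential $\PE$ takes sums to products and a monomial $w$ to $(1-w)^{-1}$. Its inverse is $\PLog$.

For a box $s=(r,c)$ and a partition $\mu$, not necessarily containing $s$, we set $A_\mu(s)=\mu_r-c$ and $L_\mu(s)=\mu'_c-r$. Given parameters $a_1,\dots,a_N$, an $N$-tuple $Y=(Y_1,\dots,Y_N)$ of partitions has the weight
\begin{equation}\label{wa}
w_a(Y)=\prod_{i,j=1}^N\,\prod_{s\in Y_i}\frac{(1-X/x)(1-Xx/\kappa)}{(1-X)(1-X/\kappa)}\,,
\end{equation}
where
$$
X=X_{ij}(s)=\frac{a_i}{a_j}\,p_1^{-L_{Y_j}(s)}\,p_2^{A_{Y_i}(s)+1}\,.
$$
The formula of \cite{BM} is
\begin{equation}\label{IN}
I_N=\PE\Big[f_0\sum_{d=0}^{N-1}x^d\Big]\,Z_N\,,\qquad
Z_N=\sum_{Y_1\subset\dots\subset Y_N}Q^{|Y|}\,w_a(Y)\Big|_{a_i=x^i}\,.
\end{equation}
It is expanded in a series with respect to the grading $\deg p_i=2$, $\deg x=\deg y=3$.

\subsubsection{}
For one brane, the sum is known in closed form \cite{CNO}:
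\begin{equation}\label{I1}
I_1=\PE\left[\frac{x+y-p_1p_2-p_1p_3-p_2p_3+p_1p_2p_3}{(1-p_1)(1-p_2)(1-p_3)}\right]\,.
\end{equation}
This is symmetric. For $N\ge2$, the exchange $p_2\leftrightarrow Q$ trades an equivariant variable for the variable that counts boxes. The exchange $x\leftrightarrow y$ also mixes different instanton numbers. Neither can hold term by term.

\subsection{Two conjectures of Bullimore and Mouland}

\subsubsection{}
Consider the ring
$$
R=\Z[[p_1,p_2,p_3,x,y]]\big/(xy-p_1p_2p_3)\,.
$$
Our first result proves Conjecture 3.4 of \cite{BM}.

\begin{Theorem}\label{t_sym}
For every $N\ge1$, the series $I_N$ lies in $R$ and is invariant under $S_3\times\Z_2$.
\end{Theorem}

\subsubsection{}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $p_i$. The $k$th half-BPS multiplet has the character
\begin{equation}\label{Dk}
\mathcal{D}_k=\frac{x^k(x-e_2+ye_1-y^2)-y^k(y-e_2+xe_1-x^2)}{(x-y)(1-p_1)(1-p_2)(1-p_3)}\in R\,.
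\end{equation}
This is formula (2.9) of \cite{BM}, simplified using $xy=e_3$. We also set
$$
\Psi=\prod_{c=1}^3\frac{(x-p_c)(y-p_c)}{1-p_c}\,,\qquad \chi_a(x,y)=\frac{x^{a+1}-y^{a+1}}{x-y}\,,
$$
and denote Schur polynomials by $s_\mu$. Our second result proves Conjecture 3.15 of \cite{BM}.

\begin{Theorem}\label{t_mult}
For every $N\ge1$, there are integers $f_N(a,\mu)$ such that
$$
\PLog I_N=\sum_{k=1}^N\mathcal{D}_k+\Psi\sum_{a\ge0}\,\sum_{\mu_1\ge\mu_2\ge\mu_3\ge0}f_N(a,\mu)\,\chi_a(x,y)\,s_\mu(p_1,p_2,p_3)\,.
$$
\end{Theorem}

By Theorem 3.13 of \cite{BM}, the terms of the last sum are, up to sign, characters of short multiplets of $\mathfrak{osp}(8^*|4)$. We also obtain all six chiral algebra limits predicted by \cite{BRvR}.

\begin{Corollary}\label{c_chiral}
If either $x$ or $y$ is set equal to $p_c$, where $c=1,2,3$, then $I_N$ becomes the vacuum character $\prod_{m\ge1}(1-p_c^m)^{-\min(m,N)}$ of the $W$-algebra of $\mathfrak{gl}(N)$.
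\end{Corollary}

\subsubsection{}
These are theorems about the series \eqref{IN}. The identification of this series with the index of a quantum field theory, which is Conjecture 3.1 of \cite{BM}, is a statement in physics. We do not address it.

\subsection{What is borrowed and what is new}

\subsubsection{}
In \cite{BM}, the symmetry $p_1\leftrightarrow p_2$, the symmetry on the slice $p_2=0$, three of the six chiral algebra limits, and the large $N$ limit are proven. The full symmetry is tested there to finite order for $N\le4$, and the multiplet decomposition for $N\le 8$. Other approaches to the index may be found in \cite{KKKL,Oka}.

\subsubsection{}
Our main outside input is the theorem of Fukuda, Ohkubo, and Shiraishi \cite{FOS} recalled in Section \ref{s_FOS}. Its trace is the duality between instantons and M-strings, which was found in \cite{HIKLV}. For a special value of the mass, this trace was used in \cite{FOS2}.

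Two further ideas come from the physics literature. One is that the reflections of a brane web act on its partition function \cite{BHIR}. The other is that, for quantized masses, instanton sums turn into Dotsenko--Fateev integrals \cite{AHS}, including elliptic ones \cite{Nie}.

\subsubsection{}
The duality is an identity of power series in the ratios $a_{i+1}/a_i$, and the point $a_i=x^i$ cannot be substituted into it formally. What is new here is that we reach this point, in two different ways.

In Section \ref{s_xy}, we approach it along the line $a_{i+1}/a_i=\lambda x$. After one explicit factor is removed, the dependence on $\lambda$ becomes polynomial. This gives the symmetry $x\leftrightarrow y$.

In Section \ref{s_pQ}, we set $x=p_1^{-n}$. Precisely at $a_i=x^i$, the sum over strings then becomes an integral of elliptic gamma functions with nomes $p_2$ and $Q$. This gives the symmetry $p_2\leftrightarrow Q$.

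The two arguments use different expansions. To compare them, we first locate the poles of $Z_N$.

\section{Weights and poles}

\subsection{Characters}

\subsubsection{}
A star inverts all variables. For a finite sum of monomials $\chi=\sum w$, we write $\se(\chi)=\prod(1-w)$ and $\det\chi=\prod w$. For a partition $\mu$, put
$$
B_\mu=\sum_{(r,c)\in\mu}p_1^{r-1}p_2^{c-1}\,,\qquad D_\mu=1-MB_\mu\,.
$$
We will use the standard identity, see \cite[Theorem 2.11]{NY} and its proof,
\begin{align}
E_{\mu\nu}&:=\sum_{s\in\mu}p_1^{-L_\nu(s)}p_2^{A_\mu(s)+1}+\sum_{s\in\nu}p_1^{L_\mu(s)+1}p_2^{-A_\nu(s)}\notag\\
&\phantom{:}=\kappa B_\mu+B_\nu^*-MB_\mu B_\nu^*=\frac{\kappa}{M}\,(1-D_\mu D_\nu^*)\,.\label{E}
\end{align}
It shows that
\begin{equation}\label{Edual}
E_{\mu\nu}^*=\kappa^{-1}E_{\nu\mu}\,,\qquad \det E_{\mu\nu}=\kappa^{|\mu|}\,\frac{\det B_\mu}{\det B_\nu}\,.
\end{equation}

\subsubsection{}\label{s_tau1}
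The character $T_Y=\sum_{i,j}(a_i/a_j)E_{Y_iY_j}$ is the sum of $X+\kappa/X$ over all monomials $X$ in \eqref{wa}. Therefore
\begin{equation}\label{wT}
w_a(Y)=x^{N|Y|}\,\frac{\se(T_Y/x)}{\se(T_Y)}\,.
\end{equation}
Transposing all partitions exchanges $p_1$ and $p_2$ in \eqref{E}. So $I_N$ is symmetric in $p_1$ and $p_2$, as was shown in \cite{BM}.

\subsubsection{}
The nesting in \eqref{IN} is automatic. Indeed, suppose $Y_i\not\subset Y_{i+1}$. Take the first row in which $Y_i$ is longer than $Y_{i+1}$, and let $s$ be the last box of $Y_i$ in this row. Then $A_{Y_i}(s)=0$ and $L_{Y_{i+1}}(s)=-1$. For $a_i=x^i$, this gives $X_{i,i+1}(s)=\kappa/x$, and the weight vanishes, while no denominator does. Thus
$$
Z_N=Z^{\inst}\big|_{a_i=x^i}\,,\qquad Z^{\inst}=\sum_YQ^{|Y|}\,w_a(Y)\,,
$$
where the sum is over all $N$-tuples.

\subsection{Poles}

\subsubsection{}
Individual weights have poles at many places. Most of these cancel in the sum.

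\begin{Proposition}\label{p_poles}
The coefficient $z_k$ of $Q^k$ in $Z_N$ is an element of $\Z[p_1,p_2,x^{\pm1}]$ divided by a product of factors of the form
\begin{equation}\label{denom}
\begin{aligned}
&1-p_1^rp_2^s\,,&&r,s\ge0\,,\ r+s>0\,,\\
&1-p_1^rp_2^sx^d\,,&&r,s\ge1\,,\ d\ge0\,.
\end{aligned}
\end{equation}
\end{Proposition}

\begin{proof}
Let $\cM$ be the moduli space of framed torsion-free sheaves on $\mathbb{P}^2$ of rank $N$ with $c_2=k$, described by the ADHM matrices $(\mathsf{B}_1,\mathsf{B}_2,\mathsf{I},\mathsf{J})$. It is smooth, and projective over its affine quotient $\cM_0$, see \cite{NY}. We let the torus act so that $T_Y$ is the character of the cotangent space at the fixed point $Y$, and we restrict to the subtorus $a_i=x^i$. The fixed points remain isolated. By \eqref{wT} and localization,
$$
z_k=x^{Nk}\sum_j(-x)^{-j}\,\chi(\cM,\Omega^j)\,.
$$

A principal nilpotent element of $\mathfrak{gl}(N)$ acts on the framing and defines a vector field $v$ on $\cM$. Of the two shift matrices, we take the one for which $v$ divides the weight of a function by $x$. Contraction with $v$ then makes the sheaves $x^{-j}\Omega^j$ into an equivariant complex. Let $\mathcal{H}^j$ be its cohomology sheaves. For any function $g$, multiplication by $v(g)$ is homotopic to zero, the homotopy being $dg\wedge$. Hence the groups $H^i(\cM,\mathcal{H}^j)$ are finitely generated $\C[\cM_0]$-modules annihilated by all functions of the form $v(g)$.

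The ring $\C[\cM_0]$ is generated by traces of words $\mathsf{w}$ in $\mathsf{B}_1,\mathsf{B}_2$ and by the entries of the matrices $\mathsf{J}\mathsf{w}\mathsf{I}$, see \cite{Lus}. Finitely many words suffice. The traces have weights $p_1^rp_2^s$ as in the first line of \eqref{denom}. For a fixed word, the entries of $\mathsf{J}\mathsf{w}\mathsf{I}$ transform in the coadjoint representation and have weights $p_1^rp_2^sx^d$ with $r,s\ge1$ and $|d|<N$. On this representation, $v$ acts as the lowering operator of an $\mathfrak{sl}(2)$, so its image contains all vectors with $d<0$.

Our modules are therefore finitely generated over a polynomial ring whose generators have the weights listed in \eqref{denom}. This gives the denominators, with a numerator in $\Z[p_1^{\pm1},p_2^{\pm1},x^{\pm1}]$. Finally, $A_{Y_i}(s)\ge0$ for $s\in Y_i$, so each factor in \eqref{wa} is regular at $p_2=0$. By Section \ref{s_tau1}, $z_k$ is also regular at $p_1=0$.
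\end{proof}

\subsubsection{}\label{s_expand}
It follows that $z_k\in\Z[[p_1,p_2,x]][x^{-1}]$. The same series is obtained whether we expand $z_k$ by degree, or first in $x$, or first in $p_2$.

From now on, we view $I_N$ as a formal integer combination of the monomials $p_1^\alpha p_2^\beta Q^kx^j$. The group $S_3\times\Z_2$ permutes such monomials, and invariance means that the coefficients are constant on its orbits.

\section{Instantons and strings}

\subsection{Vertex operators}

\subsubsection{}
We follow the notation of \cite{Mac} for the Macdonald polynomials $P_\nu$, with
$$
q=p_2\,,\qquad t=p_1^{-1}\,.
$$
In particular, $\sn(\nu)=\sum(r-1)\nu_r$, and, with $A=A_\nu(s)$ and $L=L_\nu(s)$,
$$
c_\nu=\prod_{s\in\nu}(1-q^At^{L+1})\,,\qquad c'_\nu=\prod_{s\in\nu}(1-q^{A+1}t^L)\,.
$$
Let $\Lambda$ be the space of symmetric functions in an alphabet $Z$. For two partitions $\mu$ and $\nu$, we define an operator from $\Lambda$ to its completion by
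$$
V_{\mu\nu}\,g[Z]=\PE\left[\frac{t\,(D_\nu-\kappa D_\mu/x)}{1-q}\,Z\right]\,g\left[Z+\frac{D_\nu^*-xD_\mu^*}{1-t}\right]\,.
$$

\subsubsection{}
Set $W=V_{\varnothing\varnothing}$ and $WP_\nu=\sum_\mu W_{\mu\nu}P_\mu$. The theorem of Carlsson, Nekrasov, and Okounkov \cite{CNO}, written in the basis $P_\nu$, says that
\begin{equation}\label{CNO}
W_{\mu\nu}=\frac{t^{|\mu|+\sn(\mu)}\,(-x)^{|\nu|}\,q^{\sn(\nu')}}{c'_\mu\,c_\nu}\;\se(E_{\mu\nu}/x)\,.
\end{equation}

We will sum over sequences of partitions $\vec\nu=(\nu_0,\nu_1,\dots,\nu_N)$ with $\nu_0=\nu_N=\varnothing$. For those, we abbreviate $E_{ij}=E_{\nu_i\nu_j}$, $D_i=D_{\nu_i}$, and $|\vec\nu|=\sum|\nu_i|$. Since
$$
\se(E_{\nu\nu})=(-t)^{-|\nu|}\,t^{-\sn(\nu)}\,q^{-\sn(\nu')}\,c_\nu c'_\nu\,,
$$
formula \eqref{CNO} gives
\begin{equation}\label{Wnu}
W(\vec\nu):=\prod_{i=1}^NW_{\nu_{i-1}\nu_i}=x^{|\vec\nu|}\;\frac{\prod_{i=1}^N\se(E_{i-1,i}/x)}{\prod_{i=1}^{N-1}\se(E_{ii})}\,.
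\end{equation}

\subsubsection{}
Put $b_i=a_{i+1}/a_i$ and $b^{\vec\nu}=\prod_{i=1}^{N-1}b_i^{|\nu_i|}$. Consider the operator
$$
\cT=\sum_{\vec\nu}b^{\vec\nu}\,W(\vec\nu)\;V_{\nu_0\nu_1}\otimes\dots\otimes V_{\nu_{N-1}\nu_N}
$$
on $\Lambda^{\otimes N}$. Its entries are power series in the $b_i$.

Its vacuum entry $\sum b^{\vec\nu}W(\vec\nu)$ is also the vacuum entry of the product $Wb_1^{\deg}W\cdots b_{N-1}^{\deg}W$ on $\Lambda$. Moving the shifts past the multiplications, we find that it equals
$$
Z^{\pert}=\PE\Big[h\sum_{i<j}\frac{a_j}{a_i}\Big]\,,\qquad h=-\frac{(1-x)(1-\kappa/x)}{M}\,.
$$

\subsection{The duality}\label{s_FOS}

\subsubsection{}
The following is the diagonal case of the factorization theorem of \cite{FOS}.

\begin{Theorem}[\cite{FOS}]\label{t_FOS}
There is a basis of $\Lambda^{\otimes N}$, formed by the generalized Macdonald functions and indexed by $N$-tuples of partitions, in which the vector labeled by $Y$ has degree $|Y|$ and the corresponding diagonal entry of $\cT$ is $Z^{\pert}\,w_a(Y)$.
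\end{Theorem}

In \cite{FOS}, the operator is assembled from the intertwiners of \cite{AFS}, divided by its vacuum entry, and called $\cT^V$. It acts between two tensor products of Fock modules. We use the case when their spectral parameters are proportional, so that the two bases agree.

The normally ordered pairs of intertwiners become our $V_{\mu\nu}$ after a rescaling of the power sums in each tensor factor. The monomial prefactor in the formula of \cite{FOS} reduces, on the diagonal, to a constant raised to the power $|Y|$. With our normalization this constant is $1$, as one sees from \eqref{CNO} at $b=0$.

\subsubsection{}
We now take the trace of $Q^{\deg}\cT$ in two ways. For each power sum separately, we have $\tr Q^{z\partial_z}e^{\alpha z}e^{\beta\partial_z}=(1-Q)^{-1}e^{\alpha\beta Q/(1-Q)}$. Therefore
$$
\tr Q^{\deg}\,V_{\mu\nu}=\PE\left[\frac{Q}{1-Q}\left(1-\frac{(D_\nu-\kappa D_\mu/x)(D_\nu^*-xD_\mu^*)}{M}\right)\right]\,.
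$$
For $\mu=\nu=\varnothing$, this is $Z_1=\PE[Q(1+h)/(1-Q)]$, in agreement with \eqref{I1}. We multiply these traces over the $N$ factors and use \eqref{E}. The result is the following form of the duality.

\begin{Corollary}\label{c_dual}
As power series in $b_1,\dots,b_{N-1}$ and $Q$,
\begin{equation}\label{dual}
\cS(b):=\frac{Z^{\pert}\,Z^{\inst}}{Z_1^N}=\sum_{\vec\nu}b^{\vec\nu}\,W(\vec\nu)\,\PE\left[\frac{Q}{1-Q}\,\xi(\vec\nu)\right]\,,
\end{equation}
where
\begin{equation}\label{xi}
\xi(\vec\nu)=\sum_{i=1}^{N-1}\big(E_{ii}+E_{ii}^*\big)-\sum_{i=1}^N\big(E_{i-1,i}/x+xE^*_{i-1,i}\big)\,.
\end{equation}
\end{Corollary}

\subsubsection{}
On the left side of \eqref{dual}, we can put $b_i=x$. Since
$$
h\sum_{i<j}x^{j-i}=f_0\,\varphi\,,\qquad \varphi=\sum_{d=0}^{N-1}x^d-N\,,
$$
and $I_1=\PE[f_0]\,Z_1$, the result is
\begin{equation}\label{ratio}
\PE[f_0\varphi]\,\frac{Z_N}{Z_1^N}=\frac{I_N}{I_1^N}\,.
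\end{equation}
As $I_1$ is symmetric, this ratio is all we need to study. In the next two sections, we assume $N\ge2$.

\section{Exchanging $x$ and $y$}\label{s_xy}

\subsection{Reversing the strings}

\subsubsection{}
Let $K=\Q(p_1,p_2)$. The coefficients in \eqref{dual} lie in $K[x^{\pm1}]$. We substitute
\begin{equation}\label{subst}
b_1=\dots=b_{N-1}=\lambda x\,,\qquad Q=xy/\kappa\,,
\end{equation}
and regard the result as an element of $K((x))[[\lambda,y]]$.

\begin{Lemma}\label{l_rev}
After the substitution \eqref{subst}, $\cS$ lies in $K[[\lambda,x,y]]$ and is symmetric in $x$ and $y$.
\end{Lemma}

\begin{proof}
We have
$$
\se(E_{\mu\nu}/x)=(-x)^{-|\mu|-|\nu|}\,\det E_{\mu\nu}\;\PE[-xE_{\mu\nu}^*]\,.
$$
By \eqref{Edual}, $\prod_i\det E_{i-1,i}=\kappa^{|\vec\nu|}$. In $b^{\vec\nu}W(\vec\nu)$, the factor $x^{-2|\vec\nu|}$ so produced cancels the powers of $x$ coming from \eqref{subst} and \eqref{Wnu}. Using $Q/x=y/\kappa$ and \eqref{Edual} again, we find that the term of \eqref{dual} labeled by $\vec\nu$ equals
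$$
\frac{(\lambda\kappa)^{|\vec\nu|}}{\prod_i\se(E_{ii})}\,
\PE\left[\frac{xy\sum_i(E_{ii}+E_{ii}^*)-\sum_i\big(xE_{i,i-1}+yE_{i-1,i}\big)}{\kappa-xy}\right]\,.
$$
This lies in $\lambda^{|\vec\nu|}K[[x,y]]$. Exchanging $x$ and $y$ has the same effect on it as the reversal $\nu_i\mapsto\nu_{N-i}$.
\end{proof}

\subsubsection{}
Infinitely many terms contribute to each monomial in $x$ and $y$, so we cannot set $\lambda=1$ yet. The instanton side shows that a single factor is responsible for this.

\subsection{Polynomiality in $\lambda$}

\subsubsection{}
Define
$$
U(\lambda)=\PE\big[-(N-1)\lambda\kappa/M\big]\;\cS\,.
$$

\begin{Lemma}\label{l_poly}
The series $U(\lambda)$ lies in $K[\lambda][[x,y]]$ and is symmetric in $x$ and $y$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l_rev}, it is enough to show that $U(\lambda)\in K[\lambda]((x))[[y]]$. We use the left side of \eqref{dual}.

The argument of $\PE$ in $Z^{\pert}$ is $h\sum_{d=1}^{N-1}(N-d)(\lambda x)^d$. This is a polynomial in $x$ and $\lambda$, whose value at $x=0$ is $(N-1)\lambda\kappa/M$. After this term is removed, the plethystic exponential lies in $K[\lambda][[x]]$. The factor $Z_1^{-N}$ lies in $K[[x,y]]$.

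Each weight $w_a(Y)$ is an element of $K[\lambda,x^{\pm1}]$ divided by factors $1-(\lambda x)^dp_1^rp_2^s$ with $d>0$. Indeed, a factor in \eqref{wa} is unchanged by $X\mapsto\kappa/X$, so we may assume that $X$ contains a nonnegative power of $\lambda x$. Thus $w_a(Y)\in K[\lambda]((x))$, and only finitely many $Y$ contribute to a given power of $y$.
\end{proof}

\subsubsection{}
We can now set $\lambda=1$.

\begin{Proposition}\label{p_xy}
The series $I_N$ is invariant under $x\leftrightarrow y$. Every monomial $p_1^\alpha p_2^\beta Q^kx^j$ which appears in it satisfies $k\ge0$ and $k+j\ge0$.
\end{Proposition}

\begin{proof}
The description of the factors in the proof of Lemma \ref{l_poly} shows that $U(1)$ is the expansion in $x$ of
$$
\PE\big[f_0\varphi-(N-1)\kappa/M\big]\;Z_N/Z_1^N\,.
$$
By Proposition \ref{p_poles}, its coefficients have denominators as in the first line of \eqref{denom}, up to monomials. So they can be expanded in $p_1$ and $p_2$. By Section \ref{s_expand} and \eqref{ratio},
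$$
I_N=I_1^N\,\PE\big[(N-1)\kappa/M\big]\,U(1)\,.
$$
All three factors are symmetric power series in $x$ and $y$, with coefficients depending on $p_1$ and $p_2$. It remains to note that $Q^kx^j=\kappa^{-k}x^{k+j}y^k$.
\end{proof}

\section{Exchanging $p_2$ and $Q$}\label{s_pQ}

\subsection{An elliptic integral}

\subsubsection{}
In this section, $q$ and $t$ are real numbers in $(0,1)$, unless stated otherwise, and
$$
x=t^n\,,\qquad n\ge1\,.
$$
We write $(z)_\infty=\prod_{i\ge0}(1-q^iz)$. The elliptic gamma function
$$
\Gamma(z)=\prod_{i,j\ge0}\frac{1-q^{i+1}Q^{j+1}/z}{1-q^iQ^jz}
$$
is symmetric in $q$ and $Q$, and so is the constant $C=\prod_{i\ge1}(1-q^i)(1-Q^i)$.

\subsubsection{}
For $i=1,\dots,N$, let $z^{(i)}$ be a group of $in$ variables. The last group is fixed:
$$
z^{(N)}=(t^{Nn-1},\dots,t,1)\,.
$$
The other groups are integrated with respect to the normalized Haar measure over the tori $|z^{(i)}_j|=r_i$, where $r_1>\dots>r_{N-1}>1$. Define
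\begin{multline}\label{J}
J_n(q,Q)=\prod_{i=1}^{N-1}\left(\frac{(C\,\Gamma(t))^{in}}{(in)!}\,\prod_{l=1}^n\frac{\Gamma(t^{in+l})}{\Gamma(t^l)}\right)\\
\times\int\prod_{i=1}^{N-1}\left(\prod_{j\ne l}\frac{\Gamma\big(tz^{(i)}_j/z^{(i)}_l\big)}{\Gamma\big(z^{(i)}_j/z^{(i)}_l\big)}\;\prod_{j,l}\frac{\Gamma\big(z^{(i+1)}_l/z^{(i)}_j\big)}{\Gamma\big(tz^{(i+1)}_l/z^{(i)}_j\big)}\right)\,.
\end{multline}
For fixed $t$, there is an $\varepsilon>0$ such that no pole meets the contour for complex $q$ and $Q$ with $|q|,|Q|<1$ and $|qQ|<\varepsilon$. In this domain, $J_n$ is holomorphic, and
\begin{equation}\label{Jsym}
J_n(q,Q)=J_n(Q,q)\,.
\end{equation}

\begin{Proposition}\label{p_int}
Let $n>k\ge0$ and $t<q^k/2$. Then the coefficient of $Q^k$ in the left side of \eqref{dual}, evaluated at $b_i=x=t^n$, equals the coefficient of $Q^k$ in $J_n$.
\end{Proposition}

The proof converts the sums over $\nu_1,\dots,\nu_{N-1}$ into integrals, one at a time. We begin with a single step.

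\subsection{One sum, one integral}

\subsubsection{}
For a weakly decreasing $\alpha\in\Z^m$, let
$$
\zeta_\alpha=\zeta^{(m)}_\alpha=(q^{\alpha_1}t^{m-1},q^{\alpha_2}t^{m-2},\dots,q^{\alpha_m})\,.
$$
We extend $P_\alpha$ to such $\alpha$ by $P_{\alpha+(1^m)}=z_1\cdots z_m\,P_\alpha$. The symmetry and evaluation formulas \cite[VI.6]{Mac} read
\begin{gather}
P_\mu(\zeta_0)\,P_\alpha(\zeta_\mu)=P_\alpha(\zeta_0)\,P_\mu(\zeta_\alpha)\,,\label{Msym}\\
P_\alpha(\zeta_0^{(m)})=\frac{t^{\sn(\alpha)}}{c_\alpha}\prod_{j=1}^{\ell(\alpha)}\frac{(t^{m-j+1})_\infty}{(q^{\alpha_j}t^{m-j+1})_\infty}\,.\label{Meval}
\end{gather}
In \eqref{Meval}, $\alpha$ is a partition. Formula \eqref{Msym} holds for all $\alpha$, because adding $(1^m)$ to $\alpha$ multiplies both sides by the same factor.

\subsubsection{}
For a symmetric Laurent polynomial $g(z_1,\dots,z_m)$ and variables $w_1,\dots,w_{m+n}$, set
$$
(\cK g)(w)=\frac1{m!}\,\frac{(q)_\infty^m}{(t)_\infty^m}\int\prod_{j\ne l}\frac{(z_j/z_l)_\infty}{(tz_j/z_l)_\infty}\;\prod_{j,l}\frac{(tw_l/z_j)_\infty}{(w_l/z_j)_\infty}\;g(z)\,.
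$$
The integral is over a torus $|z_j|=r$ with $r>|w_l|$.

We expand the second product by the Cauchy identity \cite[VI.4]{Mac} and use orthogonality and the norm formula \cite[VI.9, including Example 1]{Mac}. This gives $\cK P_\alpha=0$ if $\alpha_m<0$, while for a partition $\alpha$
\begin{equation}\label{KP}
(\cK P_\alpha)(w)=\prod_{j=1}^m\frac{(q^{\alpha_j+1}t^{m-j})_\infty}{(q^{\alpha_j}t^{m-j+1})_\infty}\;P_\alpha(w)\,.
\end{equation}
In particular, $\cK g$ is always a symmetric polynomial in $w$.

\subsubsection{}
For $x=t^n$, the shift in the definition of $W$ adds the $n$ variables $t^{n-1},\dots,1$. In $m$ variables, this definition thus reads
\begin{equation}\label{Wgen}
\sum_{\ell(\mu)\le m}W_{\mu\nu}\,P_\mu(z)=\prod_{j=1}^m\frac{(qz_j/x)_\infty}{(tz_j)_\infty}\;P_\nu(z_1,\dots,z_m,t^{n-1},\dots,1)\,.
\end{equation}
When summed in the order of increasing $|\mu|$, the series converges for $|z_j|<1/t$. We note two consequences:
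\begin{equation}\label{Wfacts}
W_{\varnothing\nu}=P_\nu(\zeta^{(n)}_0)\,,\qquad W_{\mu\nu}=0\quad\textup{if }\ell(\nu)>\ell(\mu)+n\,.
\end{equation}

\begin{Lemma}\label{l_step}
Suppose that $t<q^k$ and that all exponents in the symmetric Laurent polynomial $g(z_1,\dots,z_m)$ are at least $-k$. If $\ell(\nu)\le m+n$, then
$$
\sum_{\ell(\mu)\le m}x^{|\mu|}\,W_{\mu\nu}\,P_\mu(\zeta^{(m)}_0)\,g(\zeta^{(m)}_\mu)=\gamma_m\,P_\nu(\zeta_0^{(m+n)})\,(\cK g)(\zeta_\nu^{(m+n)})\,,
$$
where the series is summed in the order of increasing $|\mu|$, and
$$
\gamma_m=\prod_{j=1}^m\frac{(t^j)_\infty}{(t^{n+j})_\infty}=\prod_{l=1}^n\frac{(t^l)_\infty}{(t^{m+l})_\infty}\,.
$$
\end{Lemma}

\begin{proof}
It suffices to take $g=P_\alpha$ with $\alpha_m\ge-k$. By \eqref{Msym}, the left side is
$$
P_\alpha(\zeta_0^{(m)})\sum_\mu W_{\mu\nu}\,P_\mu(x\zeta_\alpha^{(m)})\,.
$$
The coordinates of $x\zeta_\alpha^{(m)}$ are at most $t^nq^{-k}<1$, so \eqref{Wgen} applies and gives
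$$
P_\alpha(\zeta_0^{(m)})\,\prod_{j=1}^m\frac{(q^{\alpha_j+1}t^{m-j})_\infty}{(q^{\alpha_j}t^{m+n-j+1})_\infty}\;P_\nu\big(x\zeta_\alpha^{(m)},t^{n-1},\dots,1\big)\,.
$$
If $\alpha_m<0$, the factor with $j=m$ vanishes, and so does $\cK P_\alpha$.

If $\alpha$ is a partition, the argument of $P_\nu$ is $\zeta_\alpha^{(m+n)}$. We apply \eqref{Msym} again, now in $m+n$ variables, and compute the ratio $P_\alpha(\zeta_0^{(m)})/P_\alpha(\zeta_0^{(m+n)})$ from \eqref{Meval}. The outcome is $\gamma_mP_\nu(\zeta_0^{(m+n)})$ times the right side of \eqref{KP} at $w=\zeta_\nu^{(m+n)}$.
\end{proof}

\subsection{Proof of Proposition \ref{p_int}}

\subsubsection{}\label{s_conv}
We first check convergence. For $x=t^n$,
\begin{equation}\label{pertn}
Z^{\pert}=\prod_{i<j}\,\prod_{l=1}^n\frac{(qt^{l-n-1}a_j/a_i)_\infty}{(t^l\,a_j/a_i)_\infty}\,.
\end{equation}
For $|Y|\le k$, the denominators of $w_a(Y)$ which depend on $b$ are $1-q^st^ra_j/a_i$, with $i<j$ and $|r|,|s|\le k$. If all $|b_i|<2x$, then
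$$
|q^st^ra_j/a_i|<2\,t^{n-k}q^{-k}<1\,.
$$
So the coefficient of $Q^k$ in $\cS(b)$ is holomorphic in this polydisc, and its Taylor series converges absolutely at $b_i=x$. We may therefore evaluate the right side of \eqref{dual} at $b_i=x$ by summing first over $|\nu_1|$, then over $|\nu_2|$, and so on.

\subsubsection{}
By \eqref{Wfacts}, only sequences with $\ell(\nu_i)\le in$ contribute. For those, we put
$$
z^{(i)}=\zeta^{(in)}_{\nu_i}\,,\qquad \mathsf{Z}_i=\sum_jz_j^{(i)}\,,\qquad \mathsf{Z}_0=0\,.
$$
For $i=N$, this agrees with the choice made in \eqref{J}. Summing the geometric series in each row of $\nu_i$, we get
$$
D_i=x^{-i}\big(1-(1-t)\,\mathsf{Z}_i\big)\,.
$$

We substitute this into \eqref{xi}, using \eqref{E}. The terms linear in $\mathsf{Z}_i$ and $\mathsf{Z}_i^*$ cancel for $i<N$. The constants and the linear terms with $i=N$ add up to $(G+\kappa G^*)/M$, where
$$
G=N(1-x)-(1-x^N)=\sum_{i=1}^{N-1}(1-x)(1-x^i)\,.
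$$
Thus
\begin{equation}\label{xiZ}
\xi=\frac{1-t}{1-q}\sum_{i=1}^{N-1}\Big(\mathsf{Z}_i^*\mathsf{Z}_{i+1}+\kappa\,\mathsf{Z}_i\mathsf{Z}_{i+1}^*-(1+\kappa)\,\mathsf{Z}_i\mathsf{Z}_i^*\Big)+\frac{\rho-q\rho^*}{1-q}\,,
\end{equation}
with
$$
\rho=\frac{G}{1-t^{-1}}=\sum_{i=1}^{N-1}\sum_{l=1}^n\big(t^{in+l}-t^l\big)\,.
$$

\subsubsection{}
Let $\Xi(z)=\PE[Q\xi/(1-Q)]$, where $\xi$ is given by \eqref{xiZ} and the $z^{(i)}$ with $i<N$ are now independent variables. The coefficient of $Q^k$ in $\Xi$ is a finite sum of products
$$
g_1(z^{(1)})\cdots g_{N-1}(z^{(N-1)})
$$
of symmetric Laurent polynomials, in which all exponents are at least $-k$.

By \eqref{Wfacts}, the sum over $\nu_1$ has the form considered in Lemma \ref{l_step}, with $m=n$ and $g=g_1$. Once it is done, the sum over $\nu_2$ has the same form, with $m=2n$ and $g=g_2\cdot\cK g_1$. The bound on the exponents persists because $\cK g_1$ is a polynomial. We continue in this way until we reach $\nu_N=\varnothing$.

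The result is the coefficient of $Q^k$ in
$$
\prod_{i=1}^{N-1}\gamma_{in}\cdot\cK\Big(\cdots\cK\big(\cK\,\Xi\big)\cdots\Big)\Big|_{z^{(N)}=\zeta_0^{(Nn)}}\,,
$$
where the $i$th operator $\cK$ integrates over $z^{(i)}$. Since $\Gamma(z)=1/(z)_\infty$ at $Q=0$, this is the expression \eqref{J} at $Q=0$ with $\Xi$ inserted into the integrand.

\subsubsection{}
It remains to see that $\Xi$ restores the dependence on $Q$. We have
$$
\Gamma(u)\,(u)_\infty=\PE\left[\frac{Q}{1-Q}\cdot\frac{u-q/u}{1-q}\right]\,.
$$
Divide each factor of \eqref{J} by its value at $Q=0$ and write the ratio as $\PE[Q\eta/(1-Q)]$. Recalling that $\kappa=q/t$, we find the following values of $\eta$:
$$
\frac{\Gamma(u)}{\Gamma(tu)}:\quad\frac{1-t}{1-q}\,\big(u+\kappa/u\big)\,,\qquad\qquad
C\,\Gamma(t):\quad-\frac{1-t}{1-q}\,(1+\kappa)\,.
$$
Thus the factors linking $z^{(i)}$ with $z^{(i+1)}$ give the first two terms in \eqref{xiZ}. The product over $j\ne l$ gives the off-diagonal part of the third term, and $(C\,\Gamma(t))^{in}$ gives its diagonal part. The ratios $\Gamma(t^{in+l})/\Gamma(t^l)$ give the term with $\rho$. This proves Proposition \ref{p_int}. \qed

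\subsection{From $t^n$ to all $x$}

\subsubsection{}
We return to formal variables. Since
$$
f_0=\frac{x}{1-p_1}+\frac{p_2\,(x-p_1)}{M}\,,
$$
formula \eqref{ratio} can be written as
\begin{equation}\label{sigma}
\frac{I_N}{I_1^N}=\sigma\sum_{\beta,k\ge0}s_{\beta k}\,p_2^\beta\,Q^k\,,\qquad \sigma=\PE\left[\frac{x\varphi}{1-p_1}\right]\,.
\end{equation}
By Proposition \ref{p_poles}, each $s_{\beta k}$ is a Laurent polynomial in $x$. Its coefficients are rational functions of $p_1$, with poles only at $0$ and at roots of unity.

\begin{Proposition}\label{p_pQ}
We have $s_{\beta k}=s_{k\beta}$. Consequently, $I_N$ is invariant under $p_2\leftrightarrow Q$.
\end{Proposition}

\begin{proof}
Fix $t\in(0,1/2)$ and $n>k$. For $x=t^n$, the factor $\sigma$ is a finite product. It is the value of \eqref{pertn} at $b_i=x$ and $q=0$, and it is not zero.

The two coefficients of $Q^k$ in Proposition \ref{p_int} are meromorphic functions of $q$ in the unit disc. They agree on an interval, and hence everywhere. Comparing their Taylor series at $q=0$, we see that
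$$
\sigma\,s_{\beta k}\Big|_{p_1=1/t,\;x=t^n}=\textup{coefficient of $q^\beta Q^k$ in $J_n$}\,.
$$
By \eqref{Jsym}, the difference $s_{\beta k}-s_{k\beta}$ vanishes at $x=t^n$ for all $n>\max(\beta,k)$. Being a Laurent polynomial in $x$, it vanishes identically. This holds for all $t\in(0,1/2)$, which proves the first claim.

The second claim follows from \eqref{sigma} and Section \ref{s_expand}, because $\sigma$ involves neither $p_2$ nor $Q$.
\end{proof}

\section{Symmetry and multiplets}

\subsection{Proof of Theorem \ref{t_sym}}

\subsubsection{}
The exchanges $p_1\leftrightarrow p_2$, $p_2\leftrightarrow Q$, and $x\leftrightarrow y$ generate $S_3\times\Z_2$. They preserve $I_N$ by Section \ref{s_tau1} and Propositions \ref{p_pQ} and \ref{p_xy}, respectively.

\subsubsection{}
We apply $S_3$ to the two inequalities of Proposition \ref{p_xy}. It follows that every monomial $p_1^\alpha p_2^\beta Q^kx^j$ in $I_N$ satisfies
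$$
\min(\alpha,\beta,k)\ge\max(0,-j)\,.
$$
If $j\ge0$, this is a monomial in $x$ and the $p_i$. If $j<0$, it is $y^{-j}$ times a monomial in the $p_i$. So $I_N\in R$. \qed

\subsection{Proof of Theorem \ref{t_mult}}

\subsubsection{}
The constant term of $I_N$ is $1$. By Theorem \ref{t_sym},
$$
\Delta=\PLog I_N-\sum_{k=1}^N\mathcal{D}_k
$$
is an invariant element of $R$. We will show that it is divisible by each factor in the numerator of $\Psi$. For one of them,
$$
R/(y-p_3)=\Z[[p_1,p_2,p_3,x]]\big/\big(p_3\,(x-p_1p_2)\big)\,.
$$
So an element of $R$ is divisible by $y-p_3$ if and only if it vanishes on the two loci
\begin{equation}\label{loci}
\{y=Q=0\}\qquad\textup{and}\qquad\{y=Q,\ x=\kappa\}\,.
\end{equation}

\subsubsection{}
The restrictions of $I_N$ to these two loci were computed in \cite[Propositions 3.8 and 3.14]{BM}. We repeat the short argument.

On the first locus, $Z_N=1$ and $\mathcal{D}_k=f_0\,x^{k-1}$ by \eqref{Dk}. So $\Delta=0$ there.

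On the second locus, $f_0=0$ and $\mathcal{D}_k=Q^k/(1-Q)$. The numerator of each factor in \eqref{wa} becomes equal to its denominator. For a nested $Y$, neither of them vanishes. Indeed, $X=1$ or $X=\kappa$ would mean that $(A_{Y_i}(s),L_{Y_j}(s))$ equals $(j-i-1,\,i-j)$ or $(j-i,\,i-j-1)$. Since $A_{Y_i}(s)\ge0$, in both cases $j\ge i$ and $L_{Y_j}(s)<0$. This is impossible for $s\in Y_i\subset Y_j$.

All weights are thus equal to $1$, and $I_N$ counts plane partitions of height at most $N$. By MacMahon's formula,
\begin{equation}\label{MM}
I_N\big|_{y=Q,\ x=\kappa}=\prod_{m\ge1}(1-Q^m)^{-\min(m,N)}=\PE\Big[\sum_{k=1}^N\frac{Q^k}{1-Q}\Big]\,.
\end{equation}
So $\Delta=0$ on the second locus, too. Applying $S_3\times\Z_2$ to \eqref{MM} proves Corollary \ref{c_chiral}.

\subsubsection{}
By symmetry, $\Delta$ vanishes on all twelve translates of the loci \eqref{loci}. There are two of them for each of the six factors $x-p_c$ and $y-p_c$. The coordinate ring of each locus is a power series ring over $\Z$, and the other five factors are nonzero in it. We can therefore divide $\Delta$ by the six factors one after another, and we conclude that
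$$
\Delta=\Psi F\,,\qquad F\in R\,.
$$
Since $R$ is a domain and $\Psi$ is invariant, $F$ is invariant.

\subsubsection{}
Over $\Z[[p_1,p_2,p_3]]$, the ring $R$ has the topological basis $1,x^a,y^a$, where $a\ge1$. Its $\Z_2$-invariants have the basis $1,\,x^a+y^a$. Because $xy=e_3$, this basis is related to $\{\chi_a(x,y)\}_{a\ge0}$ by a unitriangular transformation. The coefficients of $F$ in the basis $\chi_a$ are symmetric power series in the $p_i$ with integer coefficients. Expanding them in Schur polynomials proves Theorem \ref{t_mult}. \qed

\end{document}
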